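\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmINTRO}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ce}{\mathcal E}
\newcommand{\cs}{\mathcal S}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Katok's examples beyond the accumulation point]{Katok's examples beyond the accumulation point and the equivariant ellipsoid embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

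\begin{abstract}
We determine all parameters for which the unit codisc bundle of a Katok metric on $S^2$ or $\R P^2$ embeds symplectically into the round codisc bundle. Previously the answer was known up to the accumulation point of an infinite staircase. More generally, for every $n\ge2$ we compute the entire function governing embeddings of ellipsoids into balls that commute with the scalar action of $\Z_n$. We also give a lattice point criterion for equivariant embeddings between ellipsoids, valid for every cyclic subgroup of $U(2)$ acting freely on $S^3$, and we decide which of these groups have an infinite staircase. Among the non-trivial T-singularities exactly six do.
\end{abstract}

\maketitle

\section{Introduction}

The problem of embedding a four-dimensional ellipsoid into a ball was solved by McDuff and Schlenk \cite{MS}. The solution has three parts: an infinite staircase, finitely many exceptional steps past its accumulation point, and a range in which only the volume obstructs. Adaloglou and Hauber \cite{AH} found staircases of the same kind for Katok's Finsler metrics \cite{Ka} and for embeddings that commute with a cyclic group. They asked whether all T-singularities give staircases, whether all scalar actions do, and what happens past the accumulation point in their examples. This paper answers the three questions.

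Let $|\cdot|$ be $2\pi$ times the round conorm on $T^*S^2$, and let $J$ be the angular momentum, normalised so that $\max J/|\cdot|=1$. For $\alpha,\beta>0$ the Katok metric is given by its dual
\[
F^*_{\alpha,\beta}=\frac{\alpha+\beta}{2\alpha\beta}\,|\cdot|-\frac{\beta-\alpha}{2\alpha\beta}\,J .
\]
Following \cite{AH}, let $\ce_{2;1,1}$ be the set of $(\alpha,\beta)$ such that a neighbourhood of $\{F^*_{\alpha,\beta}\le1\}$ embeds symplectically into the round codisc bundle $\{F^*_{1,1}\le1\}$. This set is symmetric in $\alpha$ and $\beta$, and its intersection with $(0,2+\sqrt3)^2$ is the staircase of \cite[Theorem 2]{AH}. Our first result describes the rest.

\begin{thmINTRO}[Section \ref{sec:katok}]\label{thm:katok}
Let $\alpha\ge2+\sqrt3$. Then $(\alpha,\beta)\in\ce_{2;1,1}$ if and only if
\[
\beta<\begin{cases}
4-\alpha & \text{for } 2+\sqrt3\le\alpha\le 15/4,\\
1/4 & \text{for } 15/4\le\alpha\le4,\\
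(16-3\alpha)/15 & \text{for } (8+\sqrt{19})/3\le\alpha\le 136/33,\\
8/33 & \text{for } 136/33\le\alpha\le 33/8,\\
1/\alpha & \text{otherwise.}
\end{cases}
\]
\end{thmINTRO}

Thus there are exactly two steps past the accumulation point, and for $\alpha\ge33/8$ only the volume obstructs. The corresponding answer for $\R P^2$, which has three such steps, is Corollary \ref{cor:rp2}.

Both are special cases of an equivariant statement. For coprime integers $1\le k<N$, or $k=N=1$, let $\Gamma=\Gamma(N,k)$ be the group of $N$th roots of unity acting on $\C^2$ by $\zeta\cdot(z_1,z_2)=(\zeta z_1,\zeta^kz_2)$. Write $E(\alpha,\beta)=\{\pi|z_1|^2/\alpha+\pi|z_2|^2/\beta\le1\}$ and $B(\mu)=E(\mu,\mu)$, and set
\[
c_\Gamma(a,a')=\inf\{\mu \mid E(a,1)\text{ embeds symplectically and $\Gamma$-equivariantly into }E(\mu a',\mu)\}.
\]
We abbreviate $c_\Gamma(a)=c_\Gamma(a,1)$, and write $c_n$ for the function of the scalar group $\Z_n=\Gamma(n,1)$. By \cite[Theorems 3 and 4]{AH}, the Katok problems on $S^2$ and $\R P^2$ are governed by $c_2$ and $c_4$.

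To state the formula for $c_n$, define
\[
l_0=l_1=1,\qquad l_{i+2}=(n+2)l_{i+1}-l_i,\qquad r_i=l_{i+1}/l_i .
\]
The $r_i$ increase to the larger root $\lambda_n$ of $\lambda+1/\lambda=n+2$. For $j\ge1$ put
\[
A_j=n^2+(2j+3)n+1,\qquad \tau_j(a)=\frac{\min(a,A_j)+j}{n+j+1}.
\]
Finally, put $A_*=n^2+6n+1$ and
\[
\sigma_n(a)=\begin{cases}
\dfrac{(n+3)\min(a,A_*)+2}{(n+1)(n+5)} & n\text{ odd},\\[3mm]
\dfrac{n(n+4)\min(a,A_*)+4(n^2+5n+1)}{(n+2)(n^2+5n+2)} & n\text{ even}.
\end{cases}
\]

\begin{thmINTRO}[Sections \ref{sec:stair} and \ref{sec:beyond}]\label{thm:scalar}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For $i\ge0$ we have $c_n(a)=a/r_i$ on $[r_i^2,r_ir_{i+1}]$ and $c_n(a)=r_{i+1}$ on $[r_ir_{i+1},r_{i+1}^2]$.
\item[(ii)] On $[\lambda_n^2,A_1]$ we have $c_n(a)=(a+1)/(n+2)$.
\item[(iii)] On $[A_1,\infty)$ we have $c_n(a)=\max\bigl\{\sqrt a,\ \sigma_n(a),\ \tau_1(a),\dots,\tau_{\lfloor\sqrt n\rfloor}(a)\bigr\}$.
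\end{enumerate}
\end{thmINTRO}

Part (i) is the staircase proposed in question b) of \cite{AH}. It was known for $n=1$ \cite{MS} and for $n=2,4$ \cite{AH,ABEHS}. The main work lies in (iii), which we prove by Cremona reduction, uniformly in $n$. The function $c_1$ has further steps, so (iii) needs $n\ge2$.

The link between embeddings and arithmetic is an equivariant version of McDuff's solution of the Hofer conjecture \cite{M11}. For $\gamma\in\Z/N$ let
\[
\Lambda_\gamma=\{m\in\Z^2\mid m_1+km_2\equiv\gamma \bmod N\},\qquad
L_\gamma(a,T)=\#\{m\in\Lambda_\gamma\cap\N^2\mid m_1+am_2\le T\}.
\]

\begin{thmINTRO}[Section \ref{sec:criterion}]\label{thm:criterion}
We have $c_\Gamma(a,a')\le\mu$ if and only if $L_\gamma(a',d)\le L_\gamma(a,\mu d)$ for all $\gamma\in\Z/N$ and all $d\ge0$.
\end{thmINTRO}

The counts with $\gamma=0$ encode the ECH capacities of singular ellipsoids computed by Trejos \cite{Tre}. The construction of embeddings adapts the inflation method of \cite{M09,MO,CG} to the quotient $\C^2/\Gamma$.

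Say that $c_\Gamma$ is \emph{of finite type} on an interval if that interval is a finite union of intervals on each of which $c_\Gamma$ is affine or equal to $\sqrt a$.

\begin{thmINTRO}[Section \ref{sec:class}]\label{thm:class}
Let $\Gamma=\Gamma(N,k)$ and $n=\gcd(N,k-1)$. If
\begin{equation}\label{eq:cond}
k=1\qquad\text{or}\qquad (k-1)\mid N\mid(k^2-1),
\end{equation}
then on $[1,\lambda_n^2]$ the function $c_\Gamma$ is the infinite staircase of Theorem \ref{thm:scalar}(i). Otherwise $c_\Gamma$ is of finite type on $(0,\infty)$.

In particular, the group $\Gamma(dp^2,dpq-1)$ of a non-trivial T-singularity has an infinite staircase if and only if $(d;p,q)$ is one of
\[
(2;1,1),\quad(3;1,1),\quad(4;1,1),\quad(1;2,1),\quad(2;2,1),\quad(3;2,1).
\]
\end{thmINTRO}

So question a) of \cite{AH} has a negative answer. Theorems \ref{thm:scalar}--\ref{thm:class} do not depend on the results of \cite{AH}.

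\subsection*{Open questions}
a) For non-scalar groups, Theorem \ref{thm:criterion} determines $c_\Gamma$ only as a supremum, and we do not give a closed formula on the whole range. Is there one for the groups in \eqref{eq:cond}?

b) Corollary \ref{cor:rp2} completes the Markov staircase of \cite{ABEHS} for the Markov number $2$. For larger Markov numbers the target $\C P^2$ is not covered by our results. What are the exceptional steps there?

\section{Background}

\subsection{Notation}
We let $\N=\{0,1,\dots\}$ and write $b^{\times r}$ for $r$ copies of $b$. For rational $p,q\ge0$ the \emph{weight expansion} is defined by $w(p,q)=w(q,p)$, $w(p,0)=\emptyset$, and $w(p,q)=(q,w(p-q,q))$ for $p\ge q>0$. Its entries are non-increasing and at most $\min(p,q)$, and their squares sum to $pq$.

Inclusions of ellipsoids show that $c_\Gamma(a,a')$ is continuous, that $c_\Gamma(1)=1$, and that
\begin{equation}\label{eq:scaling}
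c_\Gamma(a)\le c_\Gamma(sa)\le s\,c_\Gamma(a)\qquad\text{for }s\ge1 .
\end{equation}
Comparing volumes gives $c_\Gamma(a)\ge\sqrt a$.

\subsection{Admissible classes}
Let $X$ be a smooth rational surface with canonical class $K$. We identify $H_2$ with $H^2$. An \emph{exceptional class} is the class of a symplectic $(-1)$-sphere for a K\"ahler form. Distinct exceptional classes intersect non-negatively. The \emph{forward cone} is the closure of the component of $\{\omega^2>0\}$ that contains the K\"ahler classes. Any two of its elements intersect non-negatively.

We call $\omega\in H^2(X;\R)$ \emph{admissible} if it lies in the forward cone and is non-negative on all exceptional classes. We write $(\omega;b_1,\dots,b_r)$ for $\omega-\sum b_iE_i$ on an $r$-fold blow-up, and call the $b_i$ \emph{weights}. On blow-ups of $\C P^2$ we write $(d;b_1,\dots,b_r)$, adding zero weights when needed. Such a vector is \emph{reduced} if all weights are non-negative and any three of them sum to at most $d$. The \emph{Cremona move} adds $d-b_1-b_2-b_3$ to each of $d,b_1,b_2,b_3$. Permutations of the weights and Cremona moves preserve the square and the set of exceptional classes, and hence admissibility. We write $\sim$ for the equivalence they generate.

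We use the following known facts.
\begin{enumerate}
\item[(A1)] The admissible classes form the closure of the set of classes of symplectic forms deformation equivalent to a K\"ahler form \cite{LL}. In particular, nef classes are admissible, and zero weights do not affect admissibility. Also, $(\omega;b_1,\dots,b_r)$ is admissible if $\omega$ is K\"ahler and the balls $B(sb_i)$ embed disjointly into $(X,\omega)$ for all $s<1$.
\item[(A2)] Let $D$ be an integral class with $\chi(D):=1+\frac12(D^2-K\cdot D)\ge1$ and $(D-K)\cdot H>0$ for some nef class $H$. Then $\omega\cdot D\ge0$ for all admissible $\omega$. This follows from wall crossing and Taubes' theorem; see \cite{LL} and \cite[Section 4.1]{CG}.
\item[(A3)] A reduced vector of non-negative square is admissible \cite{LiLi,KK}.
\item[(A4)] Let $\sigma$ be a K\"ahler form on $X$, and let $\cs$ be a union of embedded symplectic surfaces meeting transversally and orthogonally. Let $A$ be a rational admissible class with $A^2>0$ that is non-negative on every component of $\cs$. Then there is a family of symplectic forms in the classes $[\sigma]+\kappa A$, $\kappa\ge0$, which starts at $\sigma$ and is non-degenerate on $\cs$ \cite[Lemma 1.2.11]{MO}.
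\end{enumerate}

\subsection{Ruled coordinates}
Let $F$ be the fibre of the Hirzebruch surface $\mathbb F_e$ and $S$ the section of square $-e$. We write $[f,g;b_1,\dots,b_r]_e$ for the class with weights $b_i$ that takes the values $f$ on $F$ and $g$ on $S+\frac e2F$. Its square is $2fg-\sum b_i^2$, and only the parity of $e$ matters. Under the standard identifications,
\begin{align*}
[f,g;b_1,b_2,\dots]_0&=(f+g-b_1;\ f-b_1,\ g-b_1,\ b_2,\dots),\\
[f,g;b_1,b_2,\dots]_1&=(g+\tfrac f2;\ g-\tfrac f2,\ b_1,\ b_2,\dots).
\end{align*}
Hence we may \emph{exchange} $f$ and $g$ when $e$ is even, and we may always \emph{flip} a weight:
\[
[f,g;b_1,b_2,\dots]_e\sim[f,\ g+\tfrac f2-b_1;\ f-b_1,\ b_2,\dots]_{e+1}.
\]

\begin{lemma}\label{lem:ruled}
Suppose that $[f,g;b_1,\dots,b_r]_e$ has non-negative square and $0\le b_i\le\frac12\min(f,g)$ for all $i$. If $e$ is odd, suppose also that $g\ge f/2$. Then the class is admissible.
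\end{lemma}

\begin{proof}
If $b_1$ is the largest weight, the vectors displayed above are reduced.
\end{proof}

The next lemma lets us discard small weights, however many there are.

\begin{lemma}\label{lem:small}
Let $\omega$ be a rational class such that $(\omega;2t,t)$ is admissible. Then $(\omega;b_1,\dots,b_r)$ is admissible whenever $0\le b_i\le t$ and $\sum b_i^2\le\omega^2$.
\end{lemma}

\begin{proof}
The class $\omega$ is admissible. Write it as $(d;u_1,u_2,\dots)$ with $u_1\ge u_2\ge\cdots$. If it is not reduced, a Cremona move lowers $d$. Since $d$ stays non-negative and lies in a discrete set, we may assume that $\omega$ is reduced. Evaluating $(\omega;2t,t)$ on lines through two of the points gives $d\ge u_1+2t$ and $d\ge3t$. These inequalities persist when we replace $t$ by $\max b_i$.

If $d\ge u_1+u_2+t$, then $(\omega;b_1,\dots,b_r)$ is reduced. Otherwise the Cremona move at the weights $u_1,u_2,t$ gives
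\[
(2d-u_1-u_2-t;\ d-u_2-t,\ d-u_1-t,\ d-u_1-u_2,\ \dots).
\]
The first two weights are at least $t$. All others lie in $[0,t]$, because $u_3\le d-u_1-u_2<t$. The first entry equals $t$ plus the first two weights, so this vector is reduced.
\end{proof}

Call a list of rational ellipsoids $E(p_i,q_i)$ a \emph{row} for $(f,g)$ if $\sum p_i\le f$ and all $q_i\le g$.

\begin{lemma}\label{lem:rows}
If the weights of $[f,g;\dots]_0$ are the weight expansions $w(p_i,q_i)$ of the ellipsoids in two rows for $(f,g)$, then the class is admissible.
\end{lemma}

\begin{proof}
Cut the moment rectangle $[0,f]\times[0,g]$ of $\C P^1\times\C P^1$ along a diagonal. Each half contains disjoint triangles with horizontal bases $p_i$ and heights $q_i$, one for each ellipsoid of a row. By Traynor's construction \cite{Tra} followed by a shear, the preimage of such an open triangle contains $E(sp_i,sq_i)$ for every $s<1$. The shear need not be integral, since a sheared open unit square still injects into the torus. Up to arbitrarily small shrinking, an ellipsoid contains the balls of its weight expansion \cite{M09}. Now apply (A1).
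\end{proof}

\section{Proving the lattice point criterion}\label{sec:criterion}

The least $\mu$ satisfying the inequalities of Theorem \ref{thm:criterion} depends continuously on $(a,a')$, and so does $c_\Gamma$. We therefore assume in this section that $a,a',\mu$ are rational.

The quotient $\C^2/\Gamma$ is toric with character lattice $M=\Lambda_0$. Since $\gcd(k,N)=1$, the vectors $(1,0)$ and $(0,1)$ are primitive in the dual lattice $M^\vee$. Choose a smooth complete fan for $M^\vee$ containing the four \emph{main rays} through
\begin{equation}\label{eq:main}
(1,0),\qquad(1,a),\qquad(0,1),\qquad-(1,a'),
\end{equation}
and let $X$ be its toric surface. Call a ray \emph{inner} if it lies in the open positive quadrant, and \emph{outer} if it lies outside the closed one. Their divisors form two disjoint chains $\cs_\inn$ and $\cs_\out$. The components of $\cs=\cs_\inn\cup\cs_\out$ form a basis of $H_2(X;\R)$.

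A function $\psi$ that is linear on the cones defines the divisor $-\sum_\rho\psi(v_\rho)D_\rho$, where $v_\rho$ is the primitive generator of the ray $\rho$. Adding a linear function does not change its class. Let $\psi_{d,w}$ be linear between consecutive main rays, with values $0,w,0,-d$ at the vectors \eqref{eq:main}, and let $D(d,w)$ be its class. Put
\[
H=D(1,0),\qquad \omega(\mu,a)=D(\mu a',a).
\]
The class $H$ is nef. For large $\mu$ the polygon of $\omega(\mu,a)$ is the moment image of $E(\mu a',\mu)\setminus\Int E(a,1)$. Since $M$ has covolume $N$, we have $D(d,w)^2=(d^2/a'-w^2/a)/N$, and so
\begin{equation}\label{eq:pairing}
\omega(\mu,a)\cdot D(d,w)=\frac{\mu d-w}{N},\qquad H\cdot D(d,w)=\frac d{Na'} .
\end{equation}
Both $H$ and $\omega(\mu,a)$ vanish on the divisors of the non-main rays and are non-negative on the components of $\cs$. By (A1), the admissibility of $\omega(\mu,a)$ does not depend on the fan.

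\begin{proposition}\label{prop:cone}
We have $c_\Gamma(a,a')\le\mu$ if and only if $\omega(\mu,a)$ is admissible.
\end{proposition}

We give the proof at the end of the section, after deducing Theorem \ref{thm:criterion}. Let $L^<_\gamma$ be defined like $L_\gamma$, with a strict inequality.

\begin{lemma}\label{lem:chi}
Let $m_0\in\Lambda_\gamma$ and let $d,w\ge0$ be rational. Let $D$ be the divisor of the function $\psi_{d,w}-\langle m_0,\cdot\rangle$, and $\lfloor D\rfloor$ its round-down. Then
\[
\chi(\lfloor D\rfloor)=L_\gamma(a',d)-L^<_\gamma(a,w).
\]
If $D'$ is an integral toric divisor with the same coefficients as $D$ on the main rays, then $\chi(D')\le\chi(\lfloor D\rfloor)$.
\end{lemma}

\begin{proof}
For an integral divisor with function $\psi$, say that $u\in M$ \emph{violates} $\rho$ if $\langle u,v_\rho\rangle<\psi(v_\rho)$. By \cite[Theorem 9.1.3]{CLS}, $\chi$ is a sum over $u\in M$. The term of $u$ is $1$ if it violates all rays. Otherwise it is $1-r$, where $r$ is the number of maximal arcs of consecutive violated rays.

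Rounding down does not change the violated rays, because $\langle u,v_\rho\rangle\in\Z$. The function of $D$ is linear between main rays, so for $\lfloor D\rfloor$ the term of $u$ can be computed from the four main rays alone. Putting $m=u+m_0\in\Lambda_\gamma$, these are violated when, respectively,
\[
m_1<0,\qquad m_1+am_2<w,\qquad m_2<0,\qquad m_1+a'm_2>d .
\]
The term is $1$ if none or all of these hold, $-1$ if exactly two opposite ones hold, and $0$ otherwise. If $m_1,m_2<0$, then the second condition holds and the fourth fails. So only points of $\N^2$ contribute, and the term of such a point is the indicator of $m_1+a'm_2\le d$ minus the indicator of $m_1+am_2<w$. This proves the formula.

For $D'$ the same main rays are violated. Every term is at most $1$. It is at most $0$ if some but not all main rays are violated, and at most $-1$ if exactly two opposite ones are. So each term for $D'$ is at most the corresponding term for $\lfloor D\rfloor$.
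\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Write $\omega=\omega(\mu,a)$. Suppose that $\omega$ is admissible but $L_\gamma(a',d)>L_\gamma(a,\mu d)$ for some $d$, which we may take rational. Choose a rational $w>\mu d$ with $L^<_\gamma(a,w)=L_\gamma(a,\mu d)$, and let $D$ be as in Lemma \ref{lem:chi}. Then $\chi(\lfloor D\rfloor)\ge1$. Since $-K=\sum D_\rho$, the divisor $\lfloor D\rfloor-K-D$ has positive coefficients, and so $(\lfloor D\rfloor-K)\cdot H>0$. The divisor $D-\lfloor D\rfloor$ is effective and supported on $\cs$. By (A2),
\[
0\le\omega\cdot\lfloor D\rfloor\le\omega\cdot D=(\mu d-w)/N<0,
\]
a contradiction.

Conversely, assume the inequalities. Letting $d\to\infty$ gives $\omega^2\ge0$, so $\omega$ lies in the forward cone. Let $E$ be an exceptional class, represented by an integral toric divisor. On the main rays its function agrees with $\psi_{d,w}-\langle m_0,\cdot\rangle$ for unique $m_0\in\Z^2$ and rational $d,w$. By \eqref{eq:pairing}, $d=Na'\,H\cdot E\ge0$ and $\omega\cdot E=(\mu d-w)/N$. If $w>\mu d$, Lemma \ref{lem:chi} gives
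\[
1=\chi(E)\le L_\gamma(a',d)-L^<_\gamma(a,w)\le L_\gamma(a',d)-L_\gamma(a,\mu d)\le0,
\]
where $\gamma$ is the class of $m_0$. Hence $\omega\cdot E\ge0$, and $\omega$ is admissible. Proposition \ref{prop:cone} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Let $A=\omega(\mu,a)+\epsilon h$, with $h$ ample and $\epsilon>0$ small and rational. Represent $A$ by a function vanishing at $(1,0)$ and $(0,1)$. Its values on the inner rays define a concave toric domain $U_\inn\subset\C^2$, and its values on the outer rays define a convex toric domain $U_\out$. Since $A$ is positive on each component of $\cs$, each of these rays contributes an edge. As $\epsilon\to0$, the domains converge to $E(a,1)$ and $E(\mu a',\mu)$.

Let $A_s$ be obtained from $A$ by multiplying the values on the inner rays by $s$. For small $s_0>0$ the class $A_{s_0}$ contains a toric K\"ahler form $\sigma$, and
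\begin{equation}\label{eq:complement}
(X\setminus\cs,\sigma)\cong(\Int U_\out\setminus\sqrt{s_0}\,U_\inn)/\Gamma .
\end{equation}
The surface $X$ is recovered from the right-hand side by the toric symplectic cuts along the two boundary components.

Suppose that $c_\Gamma(a,a')<\mu$. For small $\epsilon$ there is an equivariant embedding $\varphi\colon U_\inn\to\Int U_\out$. It fixes $0$ if $\Gamma$ is non-trivial, and otherwise we may arrange this. The centraliser of $\Gamma$ in $\mathrm{Sp}(4,\R)$ is connected, by polar decomposition. So we can shrink the domain, linearise $\varphi$ through the maps $\varphi(\nu z)/\nu$, and deform $d\varphi(0)$ to the identity. This gives a path of equivariant embeddings of dilates of $U_\inn$ from $\varphi$ to an inclusion; compare \cite[Lemma 2.4]{AH}. Cutting along their images deforms $\sigma$ into a symplectic form whose areas on $\cs$ are those of $A$. Thus $A$ is admissible. The admissible classes form a closed set, so $\omega(\mu,a)$ is admissible, and this remains true when $c_\Gamma(a,a')=\mu$.

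Conversely, let $\omega(\mu,a)$ be admissible, and fix $s_1\in(s_0,1)$. Then $A$ satisfies the hypotheses of (A4), and
\[
(A_{s_0}+\kappa A)/(1+\kappa)=A_{(s_0+\kappa)/(1+\kappa)}.
\]
We obtain symplectic forms $\sigma_s$ in the classes $A_s$, $s\in[s_0,s_1]$, which start at $\sigma$ and are non-degenerate on $\cs$. By continuity the intersections in $\cs$ stay positive, so an isotopy near the nodes makes them orthogonal \cite[Lemma 2.3]{Go}. The areas in $\cs_\out$ are constant, and those in $\cs_\inn$ are multiplied by $s/s_0$. By the neighbourhood theorem for orthogonal chains \cite[Proposition 3.5]{Sy}, a further isotopy arranges that
\[
\sigma_s=\sigma\ \text{ near }\cs_\out,\qquad \sigma_s=(s/s_0)\,\sigma\ \text{ near }\cs_\inn .
\]
These two isotopies come from a local cut-off and from Moser's argument. Both constructions work with the parameter $s$ and can be taken trivial at $s_0$.

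Lift $\sigma_s$ using \eqref{eq:complement} and extend it over $\sqrt{s_0}\,U_\inn$ by $(s/s_0)\omega_\st$. The result is a path of $\Gamma$-invariant symplectic forms $\Omega_s$ on $\Int U_\out$, which starts at $\omega_\st$ and equals $\omega_\st$ outside a compact set. Since $\Int U_\out$ is star-shaped, $\partial_s\Omega_s$ has compactly supported primitives, which we average over $\Gamma$. Moser's argument then gives an equivariant symplectomorphism $(\Int U_\out,\Omega_{s_1})\to(\Int U_\out,\omega_\st)$. Its restriction to $\sqrt{s_0}\,U_\inn$ is, after rescaling, an equivariant embedding of $\sqrt{s_1}\,U_\inn$ into $U_\out$. Let $s_1\to1$ and $\epsilon\to0$.
\end{proof}

From now on $a'=1$. We record how $\omega(\mu,a)$ is written with weights. Let $X_0$ be given by a smooth fan containing the rays through $(1,0)$, $(0,1)$ and $-(1,1)$. Suppose that $(1,a)$ lies in its cone with generators $v',v''$. The function of $\omega(\mu,a)$ is $\min(av_1,v_2)$ on the positive quadrant, so passing from $X_0$ to $X$ cuts a triangle with hypotenuse $(a,-1)$ off a smooth corner. The usual sequence of toric blow-ups \cite{M09} gives
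\begin{equation}\label{eq:weights}
\omega(\mu,a)=\bigl(\omega_0(\mu,a);\,w(p',p'')\bigr),\qquad p'=|\langle(a,-1),v'\rangle|,\quad p''=|\langle(a,-1),v''\rangle| .
\end{equation}
Here $\omega_0$ is the push-forward to $X_0$. While $(1,a)$ stays in the given cone, $\omega_0$, $p'$ and $p''$ are affine functions of $(\mu,a)$.

For $\Gamma=\Z_n$ and $a\ge1$ we take $X_0=\mathbb F_n$, $v'=(1,1)/n$ and $v''=(0,1)$. The fibre has area $(\mu-1)/n$ and the negative section has area $1$, so
\begin{equation}\label{eq:start}
n\,\omega(\mu,a)=\bigl[\mu-1,\ \tfrac n2(\mu+1);\ w(n,a-1)\bigr]_n .
\end{equation}

\section{The function $c_n$ has a staircase structure}\label{sec:stair}

The following proposition contains Theorem \ref{thm:scalar}(i) and the first part of Theorem \ref{thm:class}. Its proof is a lattice version of the mutations of triangles used in \cite{CV,CHMP,ABEHS}. Lattice counts in triangles were first applied to staircases in \cite{CK}.

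\begin{proposition}\label{prop:stair}
Let $n\ge1$, $n\mid N\mid n(n+2)$ and $k\equiv n+1\bmod N$. Then on $[1,\lambda_n^2]$ the function $c_\Gamma$ is given by the formula in Theorem \ref{thm:scalar}(i).
\end{proposition}

\begin{proof}
By \eqref{eq:scaling} it suffices to show that $c_\Gamma(r_i^2)\le r_i$ and $c_\Gamma(r_ir_{i+1})\ge r_{i+1}$. Induction gives $l_i\equiv1\bmod n$ and $l_il_{i+2}=l_{i+1}^2+n$. On $\Lambda_\gamma$ we have $m_1+m_2\equiv\gamma\bmod n$, so in Theorem \ref{thm:criterion} we need only consider integers $d\equiv\gamma\bmod n$.

Let $T_i$ be the closed triangle with vertices $0$, $(dr_i,0)$ and $(0,d/r_i)$. Define
\[
h(m)=l_im_1+l_{i+2}m_2,\qquad \Phi(m)=m+\tfrac1n\max\{0,\,h(m)-dl_{i+1}\}\,(l_{i+2},-l_i).
\]
The map $\Phi$ is a bijection of $\R^2$ preserving $h$. It also preserves $\Lambda_\gamma$. Indeed, $h-dl_{i+1}$ is divisible by $n$ on $\Lambda_\gamma$, and $(l_{i+2},-l_i)\in\Lambda_0$ because
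\[
l_{i+2}-(n+1)l_i=(n+2)(l_{i+1}-l_i)\equiv0\bmod n(n+2).
\]
The line $h=dl_{i+1}$ joins $(dr_i,0)$ to $(0,d/r_{i+1})$. The map $\Phi$ fixes the part of $T_i$ below this line, and shears the rest so that $(0,d/r_i)$ goes to $(dr_{i+1},0)$. Hence $\Phi(T_i)=T_{i+1}$. It follows that
\[
L_\gamma(r_i^2,r_id)=\#(T_i\cap\Lambda_\gamma)=\#(T_0\cap\Lambda_\gamma)=L_\gamma(1,d),
\]
and so $c_\Gamma(r_i^2)\le r_i$.

For the lower bound, $\Gamma$ contains the scalar group $\Z_n$, so we may assume that $\Gamma=\Z_n$. Take $\gamma=1$ and $d=l_{i+1}$. A point of $\Lambda_1\cap\N^2$ with $m_1+r_ir_{i+1}m_2<r_{i+1}d$ satisfies $h<l_il_{i+2}$. Both sides are $1$ modulo $n$, so $h\le l_{i+1}^2=dl_{i+1}$, and the point lies in $T_i$. The vertex $(0,l_i)$ of $T_i$ belongs to $\Lambda_1$ and is not such a point. Thus $L^<_1(r_ir_{i+1},r_{i+1}d)<L_1(1,d)$, which gives $c_n(r_ir_{i+1})\ge r_{i+1}$.
\end{proof}

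For the upper bound in Theorem \ref{thm:scalar}(ii) we use a nodal curve, as is done for $n=1$ with the nodal cubic in \cite{DHKRS,Ev}.

\begin{proposition}\label{prop:nodal}
For $a\ge\lambda_n^2$ we have $c_n(a)\le(a+1)/(n+2)$.
\end{proposition}

\begin{proof}
Put $\mu=(a+1)/(n+2)$, so that $\mu\ge\sqrt a$. By continuity we may take $a$ irrational. The polynomial $P=z_1z_2-z_1^{n+2}-z_2^{n+2}$ is irreducible: with $z_2=sz_1$ its curve becomes $z_1^n=s/(1+s^{n+2})$, and the right-hand side has a simple zero. This curve has a node at $0$ whose two branches are $\Z_n$-invariant. They are therefore the axes of local holomorphic coordinates $\eta_1,\eta_2$ on which $\Z_n$ acts by scalars.

For a germ $Q\ne0$, let $v(Q)$ be the least value of $m_1+am_2$ among the monomials $\eta_1^{m_1}\eta_2^{m_2}$ occurring in $Q$. Then $v$ is additive on products, and $v(P)=1+a=\mu\deg P$. If $Q$ is a polynomial not divisible by $P$, it vanishes on the two branches to orders at least $v(Q)$ and $v(Q)/a$. B\'ezout's theorem gives $(1+1/a)v(Q)\le(n+2)\deg Q$, that is, $v(Q)\le(a/\mu)\deg Q\le\mu\deg Q$. Hence $v(Q)\le\mu\deg Q$ for all non-zero polynomials.

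The polynomials of degree at most $d$ on which $\Z_n$ acts by the character $\gamma$ form a space of dimension $L_\gamma(1,d)$. By Gaussian elimination this space has a basis whose $v$-minimal monomials are distinct. Their exponents lie in $\Lambda_\gamma$ and satisfy $m_1+am_2\le\mu d$. So $L_\gamma(1,d)\le L_\gamma(a,\mu d)$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Computing $c_n$ beyond the accumulation point}\label{sec:beyond}

In this section $n\ge2$, the numbers $a,\mu$ are rational, and $\omega$ denotes the class \eqref{eq:start}. We decide when $\omega$ is admissible by reducing it explicitly, a method used for other targets in \cite{BP,CFS}.

\subsection{The moves}
Put $t=\mu-n-1$. For an integer $j\ge1$ with $a\ge A_j-2n$, put
\[
x=a-A_j+n,\qquad y=\max(0,-x),\qquad R=n+2j+2,\qquad g=(n+j+1)t-nj+y .
\]
Let $W=w(n,x)$ if $x\ge0$, and $W=w(n-y,y)$ if $x<0$. The entries of $W$ are at most $|x|$. Since $a-1=nR+x$, we have $w(n,a-1)=(n^{\times(R-1)},n-y,W)$. Flipping the first $R$ weights gives
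\begin{equation}\label{eq:first}
\omega\sim[n+t,\ g;\ t^{\times(R-1)},\ t+y,\ W]_0 .
\end{equation}
Exchanging and flipping them again gives
\begin{equation}\label{eq:second}
\omega\sim[g,\ f';\ b^{\times(R-1)},\ b-y,\ W]_n,\qquad b=g-t,\quad f'=n+t+\tfrac R2(b-t)-y .
\end{equation}
Direct substitution shows that
\begin{equation}\label{eq:tau}
\begin{aligned}
g-\min(n,x)&=(n+j+1)(\mu-\tau_j(a))&&\text{if }x\ge0,\\
b-y&=(n+j)(\mu-\tau_{j-1}(a))&&\text{if }x<0\text{ and }j\ge2 .
\end{aligned}
\end{equation}
The volume condition $a\le\mu^2$ reads $x\le t^2+2t+2n(t-j)$. It implies
\begin{equation}\label{eq:vol}
2g\ge|x|+t(2j-t).
\end{equation}

For $j=2$ we need more moves. In this case $x=a-A_*$, and we put
\[
u=b-y=(n+2)t-2n,\qquad\text{so that}\qquad f'=\tfrac{n+5}2\,b-t-\tfrac y2 .
\]
If $n$ is odd, \eqref{eq:second} is the vector
\begin{equation}\label{eq:odd}
(e+g;\ e,\ b^{\times(n+5)},\ u,\ W),\qquad e=f'-\tfrac g2,
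\end{equation}
and $2e=(n+4)b-3t-y=(n+1)(n+5)(\mu-\sigma_n(a))$. For either parity, define
\[
b'=f'-b,\qquad g'=g+\tfrac{n+6}2(b'-b)+y=\tfrac{n+4}2\,b'-\tfrac u2,\qquad s=g'-b'-y .
\]
If $n$ is even, we may exchange in \eqref{eq:second} and flip the first $n+6$ weights, which gives
\begin{equation}\label{eq:even}
\omega\sim[f',g';\ b'+y,\ b'^{\times(n+5)},\ W]_0=(u+g';\ u,\ s,\ b'^{\times(n+5)},\ W).
\end{equation}
Here
\[
4s=(n+1)(n+4)u+n(n+4)y-2(n+2)t=(n+2)(n^2+5n+2)(\mu-\sigma_n(a)).
\]

\subsection{The lower bound}
If $\omega$ is admissible, then all weights of all equivalent vectors are non-negative. For $x\ge0$, flipping the first entry of $W$ in \eqref{eq:second} produces the weight $g-\min(n,x)$. Together with the weights $e$ and $s$, this shows that
\[
c_n(a)\ge\tau_j(a)\ \text{ for }a\ge A_j-n,\qquad c_n(a)\ge\sigma_n(a)\ \text{ for }a\ge A_1 .
\]
Since $\lambda_n^2>n^2+4n+1=A_1-n$, the case $j=1$ and Proposition \ref{prop:nodal} prove Theorem \ref{thm:scalar}(ii).

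The ratio $\tau_j(a)/\sqrt a$ increases on $[j,A_j]$ and decreases afterwards. From $(n+j+1)^2=A_j-n+j^2+2j$ one sees that it is at most $1$ at $a=A_j-n$, and that
\[
(A_j+j)^2-(n+j+1)^2A_j=j^2-(j^2-n)A_j .
\]
The right-hand side is negative when $j^2>n$, because $A_j>n+1$. Consequently
\begin{equation}\label{eq:dominated}
\tau_j(a)\le\sqrt a\qquad\text{if }j\le a\le A_j-n,\quad\text{or if }j^2>n\text{ and }a\ge j .
\end{equation}
The first case completes the lower bound in Theorem \ref{thm:scalar}(iii).

\subsection{The upper bound}
Let $a\ge A_1$, and let $\mu$ be at least the maximum in Theorem \ref{thm:scalar}(iii). We must show that $c_n(a)\le\mu$. We have $\omega^2\ge0$, and $\mu\ge\tau_1(A_1)$ gives $t\ge2n/(n+2)\ge1$.

If $t\ge n$, Lemma \ref{lem:ruled} applies directly to \eqref{eq:start}. So assume $t<n$, and choose the unique $j\ge1$ with
\[
t-n<x\le n+t .
\]
If $x<0$, then $j\ge2$. By \eqref{eq:tau} and the second case of \eqref{eq:dominated},
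\begin{equation}\label{eq:steps}
g\ge\min(n,x)\ \text{ if }x\ge0,\qquad g\ge t+y\ \text{ if }x<0 .
\end{equation}

\medskip\noindent\textbf{Case 1: $g\ge2t$.}
Let $\omega'=[n+t,g;\dots]_0$ retain only the weights of \eqref{eq:first} listed below. All other weights are at most $t$.
\[
\begin{array}{c|c|c|c}
\text{range}&\text{weights of }\omega'&\text{first row}&\text{second row}\\\hline
n\le x\le n+t&n&B(n),\ B(t)&B(2t)\\
0\le x\le n&W&E(n,x),\ B(t)&B(2t)\\
0<y\le t&t+y&B(t+y),\ B(t)&B(2t)\\
y>t&t+y,\ W&B(t+y),\ E(n-y,y)&B(2t),\ B(t)
\end{array}
\]
The last two columns are rows for $(n+t,g)$, by \eqref{eq:steps} and $t+y<n$. So $(\omega';2t,t)$ is admissible by Lemma \ref{lem:rows}, and $\omega$ is admissible by Lemma \ref{lem:small}.

From now on $g<2t$, that is, $b<g/2$. Then $t<j$, since $t\ge j$ would give $g\ge(j+1)t$. Also $2j-t<4$ by \eqref{eq:vol}. As $t\ge1$, only $j=2$ and $j=3$ remain.

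\medskip\noindent\textbf{Case 2: $g<2t$ and $j=3$.}
Here $2<t<3$, and \eqref{eq:vol} gives $|x|<t(t-2)<t(4-t)$. Hence
\[
b\ge\tfrac12\bigl(|x|+t(4-t)\bigr)\ge\max(|x|,t/2).
\]
So all weights in \eqref{eq:second} lie in $[0,b]$, and $g\le3b$. From $(n+4)t-3n\le g<2t$ and $t>2$ we get $n\ge5$, so $R-1\ge12$. Since $\omega^2\ge0$, we have $2gf'\ge12b^2\ge4gb$. Thus $f'\ge2b\ge g/2$, and Lemma \ref{lem:ruled} applies.

\medskip\noindent\textbf{Case 3: $g<2t$ and $j=2$.}
Here $0\le u\le b<t<2$. If $x>0$, we increase $a$ to $\mu^2$. This changes only $x$ and $W$, and by \eqref{eq:scaling} it suffices to treat the new value. Of the lower bounds on $\mu$ we shall use only $\mu\ge\sqrt a$, $u\ge0$ and $\mu\ge\sigma_n(a)$, all of which persist. We first bound the entries of $W$.

\begin{lemma}\label{lem:tail}
In Case 3 the following hold.
\begin{enumerate}
\item[(a)] If $x\le0$, then $y\le b$ and $y\le b'$.
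\item[(b)] If $x>0$ and $a=\mu^2$, then $\omega$ is admissible or $2x\le f'\le g$. In the second case, $b'<b$ implies $x\le b'$ and $2x\le g'$.
\end{enumerate}
The hypothesis $\mu\ge\sigma_n(a)$ is not needed here.
\end{lemma}

\begin{proof}
We use the identity $n(2-t)=2t-u$. The volume condition is $x\le2u-t(2-t)$.

(a) We have $b-y=u\ge0$ and $2(b'-y)=(n+3)u+ny-2t$. So assume $(n+3)u<2t$. The volume condition gives
\[
2(b'-y)\ge2t(t-1)-(n+t-3)u .
\]
The inequality $u\ge0$ implies $t\ge1$ and is equivalent to $n+t-3\le(n+3)(t-1)$. Hence $(n+t-3)u\le2t(t-1)$.

(b) Now $y=0$, $b=u$, $g=t+u$ and $x=2u-t(2-t)\le g$. We claim that
\begin{equation}\label{eq:key}
f'-g\ge n\Bigl(1-\frac g{2x}\Bigr).
\end{equation}
Put $\rho=u/t\in(0,1)$, $\delta=2-t$, $\xi=x/t=2\rho-\delta$ and $\kappa=(2-\rho^2)/(2-\rho)$. Using $t/n=\delta/(2-\rho)$, we find $(f'-g)/n=(\xi-\kappa\delta)/2$. So \eqref{eq:key} is equivalent to
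\[
(\xi-1)^2+\rho-\kappa\delta\xi\ge0 .
\]
This holds because $\delta\xi\le\rho^2$, and because $\kappa\rho\le1$ is equivalent to $(1-\rho)^2(2+\rho)\ge0$.

Suppose that $x\ge g/2$. Write $n=rx+z$ with $r\in\N$ and $0\le z<x$. The only entries of $W=w(n,x)$ that can exceed $x/2$ are $r$ copies of $x$ and one copy of $z$. So the entries exceeding $g/2$ sum to at most $n$. Flip all of them in \eqref{eq:second}. Flipping an entry $w\le x$ lowers $f'$ by $w-g/2\le w(1-g/(2x))$. By \eqref{eq:key} the new value of $f'$ is at least $g$, and Lemma \ref{lem:ruled} shows that $\omega$ is admissible. The same lemma applies directly if $x<g/2$ and $f'\ge g$.

It remains to treat $f'<g$. Regard $t$ as a variable, keeping $a=\mu^2$. Then $u,g,f',b',g'$ are affine in $t$, the function $x$ is convex and increasing, and $\rho$ is increasing. Let $t_0>0$ be the value at which $x=0$. There $u>0$, and (a) gives $b'\ge0$. Hence $f'>0$ at $t_0$, and $g'\ge0$ because $2f'g'=(n+6)b'^2$. We have
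\[
f'-g=\tfrac t2\bigl((n+3)\rho-4\bigr),\qquad b'-b=\tfrac t2\bigl((n+1)\rho-2\bigr).
\]
Let $t_1$ and $t_2$ be the values at which these two expressions vanish. Then $t_2<t_1$, and $\rho<1$ at both. Our value of $t$ lies in $[t_0,t_1]$. At $t_1$, \eqref{eq:key} gives $2x\le g=f'$. By convexity, $2x\le f'$ on all of $[t_0,t_1]$.

If $b'<b$, then $t\in[t_0,t_2]$. At $t_2$ we have $f'=2b'$ and $g'=g\ge2b'$, so that $x\le b'\le g'/2$ there. Convexity gives $x\le b'$ and $2x\le g'$ on $[t_0,t_2]$.
\end{proof}

We may now assume that the inequalities in Lemma \ref{lem:tail} hold. In particular all weights in \eqref{eq:second} lie in $[0,g/2]$.

\emph{Suppose that $n$ is odd.} Then $e\ge0$, and we claim that \eqref{eq:odd} is reduced. Three weights that include $e$ sum to at most $e+g$. The inequality $e\ge0$ reads $3t\le(n+4)b-y$, so
\[
2(e+g-3b)=nb-t-y\ge\tfrac23\bigl((n-2)b-y\bigr)\ge0,
\]
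since $n\ge3$. If $|x|>b$, then $x>0$ and $3x\le f'+g/2=e+g$. This proves the claim.

\emph{Suppose that $n$ is even.} Then $s\ge0$. If $f'\ge2b$, Lemma \ref{lem:ruled} applies to \eqref{eq:second}. Otherwise $b'<b$, and we have $|x|\le b'$ and $2|x|\le g'$. For $x\le0$ the last inequality follows from $g'=b'+s+y$. The first entry of the vector on the right of \eqref{eq:even} is
\[
u+g'=u+s+b'+y=(n+3)b'-s-y .
\]
It is at least $u+s+b'$. It is at least $s+2b'$, because $u+y=b>b'$. It is also at least $3b'$: for $s\ge b'$ this follows from the previous bound, and for $s<b'$ it follows from $s+y\le2b'$ and $n\ge2$. If $s+y\ge b'$, it is at least $u+2b'$ as well, and \eqref{eq:even} is reduced.

If $s+y<b'$, exchange $f'$ and $g'$ in \eqref{eq:even} and flip the first $n+6$ weights. This gives
\[
\omega\sim[g',\ f'';\ s,\ (s+y)^{\times(n+5)},\ W]_0,\qquad f''=\tfrac n2\,b'+\tfrac{n+2}2(s+y)\ge g' .
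\]
All weights lie in $[0,g'/2]$, so Lemma \ref{lem:ruled} applies.

In all cases $\omega$ is admissible. Proposition \ref{prop:cone} and the continuity of $c_n$ complete the proof of Theorem \ref{thm:scalar}.\qed

\section{Proving the classification of staircases}\label{sec:class}

Let $\Gamma=\Gamma(N,k)$ and $n=\gcd(N,k-1)$. The following is an equivariant form of the accumulation point theorem of \cite{CHMP}. We adapt their argument, which builds on the error estimates of \cite{MS}.

\begin{proposition}\label{prop:finite}
For every $a_0>\lambda_n^2$ the function $c_\Gamma$ is of finite type on $[a_0,\infty)$. It equals $\sqrt a$ for all large $a$.
\end{proposition}

We first deduce the classification.

\begin{proof}[Proof of Theorem \ref{thm:class}]
If \eqref{eq:cond} holds, Proposition \ref{prop:stair} applies. Suppose that it fails. Exchanging the coordinates replaces $k$ by its inverse modulo $N$. Condition \eqref{eq:cond} implies $k^2\equiv1$, so it fails for the inverse too, and it suffices to consider $a\ge1$.

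By Theorem \ref{thm:criterion}, $c_\Gamma(a)$ is the supremum of $T_{\gamma,d}(a)/d$ over $\gamma$ and integers $d\ge1$, where $T_{\gamma,d}(a)$ is the least $T\ge0$ with $L_\gamma(a,T)\ge L_\gamma(1,d)$. Each $T_{\gamma,d}$ is piecewise affine. Since $L_\gamma(a,T)=T^2/(2Na)+O(T+1)$, we have $T_{\gamma,d}(a)/d\to\sqrt a$ locally uniformly as $d\to\infty$. So $c_\Gamma$ is of finite type near every point at which $c_\Gamma(a)>\sqrt a$. By Proposition \ref{prop:finite} and compactness, it suffices to prove finite type near each point of $[1,\lambda_n^2]$.

Take $\gamma=k$ and $d=1$. The point $(0,1)$ is counted by $L_k(1,1)$, and no point of $\Lambda_k\cap\N^2$ has $m_1+am_2<\min(a,k)$. Hence $c_\Gamma(a)\ge\min(a,k)$. Thus $c_\Gamma(a)=a$ on $[1,k]$, and $c_\Gamma(a)>\sqrt a$ on $(1,k^2)$. If $k\ne n+1$, then $k\ge2n+1\ge n+2>\lambda_n$, and we are done.

Otherwise $k=n+1$ and $N=n\nu$ with $\nu\nmid n+2$. Put $r=\lceil(n+2)/\nu\rceil$, so that $\nu r\ge n+3$. Take $\gamma=d=k$. The point $(0,1)$ and the $r$ points $(k-i\nu,i\nu)$, $0\le i<r$, are counted by $L_k(1,k)$. The only points of $\Lambda_k\cap\N^2$ that can satisfy $m_1+am_2<\min(a,k+Nr)$ are the $r$ points $(k+iN,0)$, $0\le i<r$. Since $k+Nr\ge n^2+4n+1\ge k(n+2)$, we obtain
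\[
c_\Gamma(a)\ge\min(a/k,\ n+2).
\]
So $c_\Gamma(a)>\sqrt a$ on $(k^2,\lambda_n^2]$. At $a=k^2$, either $c_\Gamma(k^2)>k$, or the two lower bounds and \eqref{eq:scaling} force $c_\Gamma(a)=\max(k,a/k)$ nearby. This proves finite type.

For a T-singularity, $N=dp^2$ and $k=dpq-1$ with $0<q\le p$ coprime. Then $N\mid k^2-1=dpq(dpq-2)$ if and only if $p\mid2$. For $p=1$, condition \eqref{eq:cond} says that $d=2$ or $(d-2)\mid d$, so $d\in\{2,3,4\}$. For $p=2$ it says that $d=1$ or $(d-1)\mid2d$, so $d\in\{1,2,3\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Choose $X_0$ as in \eqref{eq:weights}, with at least one inner ray, and let $(1,a_1)$ span the inner ray adjacent to $(0,1)$. For $a\ge a_1$ we have $\omega_0(\mu,a)=\omega(\mu,a_1)$ and $p''=1$, so all weights in \eqref{eq:weights} are at most $1$. For all large $\mu$ the class $\omega(\mu,a_1)$ is nef, and its polygon contains disjoint integral affine copies of the moment triangles of $B(2)$ and $B(1)$. So $(\omega(\mu,a_1);2,1)$ is admissible by (A1). Lemma \ref{lem:small} gives $c_\Gamma(a)=\sqrt a$ for large $a$.

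After refining the fan, it remains to treat a compact interval $I\subset(\lambda_n^2,\infty)$ such that the vectors $(1,a)$, $a\in I$, span one cone of $X_0$. Let $E=(E_0;\nu_1,\nu_2,\dots)$ be an exceptional class on a blow-up of $X_0$. Using \eqref{eq:weights}, write
\[
\omega(\mu,a)\cdot E=(\mu d-w_E(a))/N,\qquad d=N\,H\cdot E\ge0 .
\]
Call $E$ \emph{obstructive at $a$} if $w_E(a)>d\sqrt a$. Then $d>0$, since $\omega(\mu,a)$ is admissible for large $\mu$, and so all $\nu_i\ge0$. By Proposition \ref{prop:cone}, for rational $a\in I$ the value $c_\Gamma(a)$ is the supremum of $\sqrt a$ and the numbers $w_E(a)/d$ with $E$ obstructive. We need only consider $E$ with $\nu_1\ge\nu_2\ge\cdots$. We show that only finitely many such $E$ are obstructive somewhere on $I$.

Let $E$ be one of them, and let $\ell$ be the number of non-zero $\nu_i$. By the recursive definition of $w(p',p'')$, the function $w_E$ is continuous and piecewise affine on $I$, and it breaks only at rational points whose weight expansion has length at most $\ell$. On an affine piece, $w_E(a)/\sqrt a$ has no positive interior maximum. Hence $E$ is obstructive at a point $a=p/q$, in lowest terms, which is a break point or an endpoint of $I$.

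Both $E$ and $\omega=\omega(\sqrt a,a)$ live on the $\ell$-fold blow-up of $X_0$. The class $\varepsilon=E-(d/\sqrt a)\,\omega$ lies in the negative definite space $H^\perp$, and
\[
-\varepsilon^2=1+2(d/\sqrt a)\,\omega\cdot E<1 .
\]
Below, $C$ denotes constants depending only on $X_0$ and $I$. The bound on $\varepsilon$ shows that $E_0$ has norm at most $C(d+1)$. Since $K\cdot E=-1$,
\[
\ell\le\sum\nu_i=-K_{X_0}\cdot E_0-1\le C(d+1),\qquad |K\cdot\varepsilon|\le C+\sqrt\ell\le C\sqrt{d+1}.
\]
The class $-K\cdot\omega$ is the sum of the values of $\omega$ on the four main divisors. With $\mu=\sqrt a$, these are $(\mu-a)/N$, $(\mu-1)/N$, $n\mu/N$, and the affine length of $(a,-1)$, which is at most $1/q$. So $K\cdot\omega\ge\delta-1/q$, where
\[
\delta=\min_{a\in I}\bigl(a+1-(n+2)\sqrt a\bigr)/N>0 .
\]
Therefore
\[
-1=K\cdot E\ge(d/\sqrt a)(\delta-1/q)-C\sqrt{d+1},
\]
and either $q\le2/\delta$ or $d\le C$.

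The bounds on $E_0$ and $\sum\nu_i$ leave finitely many classes with $d\le C$. There are finitely many $a\in I$ with $q\le2/\delta$; fix one. Since $-\varepsilon^2<1$, a class obstructive at $a$ has $\nu_i=0$ beyond the length of the weight expansion, so all such classes live on one surface. Two distinct ones $E,E'$ are orthogonal: otherwise $E+E'$ would lie in the forward cone, although $\omega\cdot(E+E')<0$. So there are finitely many of them. Thus on $I$ the continuous function $c_\Gamma$ is the maximum of $\sqrt a$ and finitely many piecewise affine functions.
\end{proof}

\section{The $S^2$ and $\R P^2$ cases}\label{sec:katok}

Let $\ce^\eq_{d;p,q}$ be the set of $(\alpha,\beta)$ such that a neighbourhood of $E(\beta,\alpha)$ embeds into $B(1)$, equivariantly for $\Gamma(dp^2,dpq-1)$. Let $\ce_{2,1}$ be the analogue of $\ce_{2;1,1}$ for the antipodal quotient $\R P^2$. Theorems 3 and 4 of \cite{AH} state that $\ce_{2;1,1}=\ce^\eq_{2;1,1}$ and $\ce_{2,1}=\ce^\eq_{1;2,1}$, and that these sets do not change when the targets are replaced by their compactifications $\C P^1(1)\times\C P^1(1)$ and $\C P^2(2)$. The two groups are the scalar groups $\Z_2$ and $\Z_4$. So for $\alpha\ge\beta$ the two sets are given by
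\[
\beta\,c_n(\alpha/\beta)<1,\qquad n=2\text{ and }n=4,
\]
and their boundaries are traced by $(a/c_n(a),1/c_n(a))$.

\begin{proof}[Proof of Theorem \ref{thm:katok}]
For $n=2$ we have $\lambda_2=2+\sqrt3$, $A_1=15$ and $A_*=17$. By Theorem \ref{thm:scalar}, $c_2(a)=(a+1)/4$ on $[\lambda_2^2,15]$, and
\[
c_2(a)=\max\Bigl\{\sqrt a,\ 4,\ \tfrac3{16}\bigl(\min(a,17)+5\bigr)\Bigr\}\qquad\text{for }a\ge15 .
\]
The last term exceeds $\sqrt a$ on this range exactly when $(8+\sqrt{19})/3<\sqrt a<33/8$. Substituting into $(a/c_2(a),1/c_2(a))$ gives the stated boundary.
\end{proof}

For $n=4$ we obtain $c_4(a)=(a+1)/6$ on $[\lambda_4^2,37]$, and
\[
c_4(a)=\max\Bigl\{\sqrt a,\ \frac{19}3,\ \frac{8\min(a,41)+37}{57},\ \frac{\min(a,45)+2}7\Bigr\}\qquad\text{for }a\ge37 .
\]
The same substitution gives the following.

\begin{corollary}\label{cor:rp2}
Let $\alpha\ge3+2\sqrt2$. Then $(\alpha,\beta)\in\ce_{2,1}$ if and only if
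\[
\beta<\begin{cases}
\max\{6-\alpha,\ 3/19\} & \text{for } 3+2\sqrt2\le\alpha\le19/3,\\
\max\{(57-8\alpha)/37,\ 57/365\} & \text{for } (57+\sqrt{2065})/16\le\alpha\le365/57,\\
\max\{(7-\alpha)/2,\ 7/47\} & \text{for } (7+\sqrt{41})/2\le\alpha\le47/7,\\
1/\alpha & \text{otherwise.}
\end{cases}
\]
\end{corollary}

In particular, the pin-ellipsoids $E_{2,1}(\alpha,1/\alpha)$ fully fill $\C P^2(2)$ for all $\alpha\ge47/7$. For $p=2$ this answers the question on full fillings in \cite[Section 1.5]{ABEHS}.

\end{document}
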